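\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cpi}{C_{\mathrm{pi}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Simple ultrapowers of Banach algebras]{Infinite-dimensional simple ultrapowers of Banach algebras are purely infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46M07, 46H10 (primary); 47L10, 46E30, 46H25 (secondary)}

\begin{document}

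\begin{abstract}
A theorem of Kirchberg says that a $C^*$-algebra with a simple ultrapower is either a matrix algebra or purely infinite. We prove that this dichotomy holds for all complex Banach algebras, unital or not, and that topological simplicity of the ultrapower suffices. More generally, an ultrapower has either finitely many closed ideals or at least continuum many. In the first case the algebra has a finite composition series whose factors have zero product, are matrix algebras, or are purely infinite with norm control. We also show that the purely infinite simple quotient of $\mc B(L^p[0,1])$, $1\le p<\infty$, has simple ultrapowers only when $p=2$. This answers two questions of Acuaviva, Horv\'ath and Kania. Finally, we answer a question of Daws and Horv\'ath by showing that their Cuntz-like Banach $*$-algebra is not amenable, or even weakly amenable.
\end{abstract}

\maketitle

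\section{Introduction and preliminaries}

\subsection{Introduction}
This paper determines which Banach algebras have simple ultrapowers. For $C^*$-algebras the answer is due to Kirchberg: they are the full matrix algebras and the purely infinite simple algebras. See \cite{kir} and \cite[Section~6.2]{ror}, and \cite{apt} for ultraproducts. The $C^*$-algebraic argument needs many orthogonal elements, which the continuous functional calculus supplies. An infinite-dimensional Banach algebra need not contain any zero divisors. Nor is there a purely algebraic argument, as there are rings in which, for each $a\ne0$, the identity is a sum of two terms $bac$, while one term does not always suffice \cite{cohn}.

Daws and Horv\'ath \cite{dh} took up the subject for Banach algebras. They showed that a unital Banach algebra $\mc A\ne\mathbb C$ has purely infinite ultrapowers exactly when the equation $bac=1$ can be solved with a uniform bound on $\|b\|\|c\|$ for all $a$ of norm one. They also constructed a purely infinite Banach $*$-algebra whose ultrapowers are not simple. For simplicity of ultrapowers they found a necessary condition: non-zero continuous homomorphisms out of $\mc A$ must be bounded below. This is still the criterion used in the recent paper \cite{ahk}.

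Our main result is that Kirchberg's dichotomy holds for every Banach algebra. Suppose that $\mc A$ is not a full matrix algebra. We prove in Section~\ref{s:simple} that an ultrapower of $\mc A$ is topologically simple if and only if $\mc A\neq 0$ and there is a constant $K$ such that, for all $a,b\in\mc A$ of norm one,
\[
b=xay\quad\text{for some }x,y\in\mc A\text{ with }\|x\|\|y\|\le K.
\]
The ultrapower is then a purely infinite simple ring. No unit or approximate identity is assumed, and the result holds for ultraproducts; see Theorem~\ref{t:main}. In particular, simplicity and pure infiniteness of ultrapowers, which are treated separately in \cite{dh}, are the same property in infinite dimensions. In place of the functional calculus we use the fact that approximate eigenvalues become eigenvalues in an ultraproduct. This yields a form of Glimm's halving lemma, and it also allows us to halve infinitely often.

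In Section~\ref{s:count} we weaken the hypothesis much further. If an ultrapower of $\mc A$ has fewer than continuum many closed ideals, then it has finitely many, and all are ultrapowers of ideals of $\mc A$. Moreover, the dichotomy applies to each composition factor with non-zero product (Theorem~\ref{t:gap}). So an ultrapower of a topologically simple Banach algebra has either two closed ideals or at least continuum many.

In Section~\ref{s:Lp} we decide which alternative holds for a classical family. Let $\mc M_E$ be the set of operators on a Banach space $E$ through which the identity does not factor. Acuaviva, Horv\'ath and Kania ask in \cite[Questions~6.3 and~6.4]{ahk} whether $\mc B(E)/\mc M_E$ can be purely infinite without having purely infinite ultrapowers, when $E$ has the primary factorisation property, or even its uniform version. We show that $E=L^p[0,1]$ is an example for both questions whenever $1\le p<\infty$ and $p\ne2$ (Theorem~\ref{t:Lp}). By contrast, the quotient for $\ell^p$ does have purely infinite ultrapowers \cite[Section~2.2]{dh}.

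Section~\ref{s:amen} answers the closing question of \cite{dh}: the algebra constructed there is not amenable. Sections~\ref{s:Lp} and~\ref{s:amen} use some results from the literature, which are stated where they are needed. The rest uses only standard facts.

\subsection{Uniformly purely infinite algebras}
Algebras are complex and need not be unital, and ideals are two-sided unless we say otherwise. We write $\mc A^\sharp=\mc A\oplus_1\mathbb C1$, adjoining a new unit even if $\mc A$ has one, and $r(a)$ for the spectral radius of $a$.

A Banach algebra $\mc A$ is \emph{topologically simple} if $\mc A^2\ne0$ and its only closed ideals are $0$ and $\mc A$. Such an algebra is \emph{prime}, that is, $a\mc Ab\ne0$ whenever $a,b\ne0$. Indeed, $a$ and $b$ generate dense ideals, so $a\mc Ab=0$ would give $\mc A^3=0$. As $\mc A^2$ is dense, this would give $\mc A^2=0$.

An idempotent $e$ is \emph{infinite} if there are $s,t\in e\mc Ae$ with $ts=e\ne st$. A simple algebra is \emph{purely infinite} if each non-zero left ideal contains an infinite idempotent. For a unital Banach algebra this means, by \cite[Theorem~1.6]{agp}, that $\mc A\ne\mathbb C$ and that the quantity
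\[
\Cpi(a)=\inf\{\|b\|\|c\|\colon bac=1\}
\]
of \cite{dh} is finite for every $a\ne0$.

\begin{definition}
A Banach algebra $\mc A$ is \emph{$K$-purely infinite} if $\dim\mc A>1$ and, for all $a,b\in\mc A$ of norm one, there are $x,y\in\mc A$ with $b=xay$ and $\|x\|\|y\|\le K$. It is \emph{uniformly purely infinite} if this holds for some $K$.
\end{definition}

For unital $\mc A\ne\mathbb C$ this says that $\Cpi$ is bounded on the unit sphere. In that setting the term is used in \cite{kania}.

Following \cite{agps}, we write $d^{\oplus m}\precsim a$ if there are $x_1,\dots,x_m,y_1,\dots,y_m\in\mc A$ with $x_iay_j=\delta_{ij}d$ for all $i,j$.

\begin{lemma}\label{l:rules}
Suppose that $d^{\oplus m}\precsim a$.
\begin{enumerate}
\item If $c^{\oplus l}\precsim d$, then $c^{\oplus lm}\precsim a$.
\item If $v,w\in\mc A^\sharp$, then $(vdw)^{\oplus m}\precsim a$.
\item Every sum $\sum_{i=1}^m v_idw_i$ with $v_i,w_i\in\mc A^\sharp$ equals $xay$ for some $x,y\in\mc A$.
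\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements follow by substitution. For the third, take $x=\sum_iv_ix_i$ and $y=\sum_iy_iw_i$.
\end{proof}

\subsection{Ultraproducts of Banach algebras}
Throughout, $\mc U$ is a non-principal ultrafilter on $\mathbb N$, and ``almost all $n$'' refers to $\mc U$. The \emph{ultraproduct} $\mc B=(\mc A_n)_{\mc U}$ consists of the bounded sequences $(a_n)$ with $a_n\in\mc A_n$, modulo those with $\lim_{\mc U}\|a_n\|=0$. We also write $(a_n)$ for the class of the sequence. When $\mc A_n=\mc A$ for all $n$ we obtain the \emph{ultrapower} $(\mc A)_{\mc U}$, which contains $\mc A$ as the constant sequences.

We need a simple case of countable saturation; compare \cite{bbhu}. A \emph{test function} of a finite tuple $\bar a$ in $\mc B$ is a function
\[
\varphi(\bar a)=\inf_{\bar x}\|P(\bar a,\bar x,\bar c)\|\qquad\text{or}\qquad \varphi(\bar a)=\sup_{\bar x}\|P(\bar a,\bar x,\bar c)\|.
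\]
Here $P$ is a non-commutative polynomial without constant term, $\bar c$ is a fixed tuple in $\mc B$, and the entries of $\bar x$ range over the closed unit ball. The tuples $\bar c$ and $\bar x$ may be empty. In particular, the norm of an entry of $\bar a$ is a test function.

\begin{lemma}\label{l:sat}
Let $(\varphi_k)$ be a sequence of test functions, and let $(\bar a_j)$ be a bounded sequence of tuples in $\mc B$. There is a tuple $\bar a$ such that
\[
\liminf_j\varphi_k(\bar a_j)\le\varphi_k(\bar a)\le\limsup_j\varphi_k(\bar a_j)\qquad(k\in\mathbb N).
\]
\end{lemma}

\begin{proof}
Choosing representatives of the parameters gives functions $\varphi_{k,n}$ on $\mc A_n$ with $\varphi_k(\bar b)=\lim_{\mc U}\varphi_{k,n}(\bar b(n))$ for every $\bar b$. Choose uniformly bounded representatives of the $\bar a_j$. Let $j(n)$ be the largest $j\le n$ such that $|\varphi_{k,n}(\bar a_j(n))-\varphi_k(\bar a_j)|<1/j$ for all $k\le j$, with $j(n)=1$ if there is none. Then $j(n)\to\infty$ along $\mc U$, and $\bar a=(\bar a_{j(n)}(n))$ has the required property.
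\end{proof}

Part (2) of the next result is the familiar description of Mathieu's ultraprime algebras \cite{mat}.

\begin{corollary}\label{c:sat}
Let $\mc B$ be a topologically simple ultraproduct.
\begin{enumerate}
\item Suppose that $u_k,y_j\in\mc B$, $\|y_j\|=1$, and $\lim_j\|u_ky_j-y_j\|=0$ for each $k$. Then there is $y$ of norm one with $u_ky=y$ for all $k$.
\item There is $\kappa\in(0,1]$ with $\sup_{\|x\|\le1}\|axb\|\ge\kappa\|a\|\|b\|$ for all $a,b\in\mc B$.
\item There is $m$ such that, for all $a,b$ of norm one, there are $x_i,y_i\in\mc B$ with $\|b-\sum_{i=1}^mx_iay_i\|\le1/2$.
\item Suppose that $\{xay\colon x,y\in\mc B\}$ is dense for each $a\ne0$. Then for each $\varepsilon>0$ there is $M$ such that, for all $a,b$ of norm one, there are $x,y$ of norm at most $M$ with $\|b-xay\|\le\varepsilon$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case we include the norms of the variables among the test functions. For (1), use $\varphi_k(y)=\|u_ky-y\|$. If (2), (3) or (4) fails, apply Lemma~\ref{l:sat} to a sequence of increasingly bad pairs of unit vectors, using respectively
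\[
\sup_x\|axb\|,\qquad \inf_{x_i,y_i}\Big\|b-\sum_{i=1}^kx_iay_i\Big\|,\qquad\inf_{x,y}\|b-k^2xay\|.
\]
We obtain unit vectors $a,b$. In the first case $a\mc Bb=0$. In the second, $b$ is outside the closed span of $\mc Ba\mc B$, which is a non-zero ideal. In the third, $b$ is outside the closure of $\{xay\colon x,y\in\mc B\}$. Each of these is a contradiction.
\end{proof}

\section{Simple ultraproducts}\label{s:simple}

In the first three subsections, $\mc B$ is a topologically simple ultraproduct of Banach algebras.

\subsection{Eigenvectors}
We first show that $\mc B$ has enough elements with non-zero spectrum. For unital algebras the following lemma is immediate.

\begin{lemma}\label{l:ss}
The algebra $\mc B$ is semisimple.
\end{lemma}

\begin{proof}
The radical is a closed ideal, so otherwise $\mc B$ is radical. Then $q(u)=(1-u)^{-1}-1$ defines a continuous map $q\colon\mc B\to\mc B$. For $u,x\in\mc B$, the function $\zeta\mapsto q(u+\zeta x)$ is entire, and its derivative at $0$ is $(1+q(u))x(1+q(u))$.

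By Corollary~\ref{c:sat}(2) there is $R>0$ such that, whenever $\|q(u)\|\ge R$, some $x$ in the unit ball makes the norm of this derivative at least $\kappa\|q(u)\|^2/2$. Cauchy's estimate on the circle of radius $4/(\kappa\|q(u)\|)$ then gives $u'$ with
\[
\|u'-u\|\le\frac4{\kappa\|q(u)\|},\qquad\|q(u')\|\ge2\|q(u)\|.
\]
By Liouville's theorem there is $u_0$ with $\|q(u_0)\|\ge R$. Iterating from $u_0$ gives a convergent sequence $(u_k)$ with $\|q(u_k)\|\ge2^kR$. This contradicts the continuity of $q$.
\end{proof}

\begin{lemma}\label{l:eigen}
\leavevmode
\begin{enumerate}
\item If $u\in\mc B$ and $r(u)>0$, then $uy=\lambda y$ for some non-zero $\lambda\in\mathbb C$ and non-zero $y\in\mc B$.
\item For each non-zero $a\in\mc B$ there are $x,y\in\mc B$ with $xay=y\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Left multiplication by $u$ on $\mc B$ has spectral radius $r(u)$, so it has an approximate eigenvalue $\lambda\ne0$. Applying Corollary~\ref{c:sat}(1) to $u/\lambda$ gives (1). By Lemma~\ref{l:ss}, the non-zero left ideal $\mc Ba$ contains an element of positive spectral radius. So (2) follows from (1) by rescaling.
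\end{proof}

\subsection{Elements of rank one}
A non-zero element $a$ has \emph{rank one} if $a\mc Ba=\mathbb Ca$. Such elements account for the first half of the dichotomy.

\begin{proposition}\label{p:rankone}
If $\mc B$ has an element of rank one, then $\mc B$ is finite-dimensional.
\end{proposition}

\begin{proof}
Let $a$ have rank one, choose $x_0$ with $ax_0a=a$, and put $e=x_0a$. Then $e$ is a non-zero idempotent with $e\mc Be=\mathbb Ce$. By primeness, $\mc B$ acts faithfully on $X=\mc Be$, so it is enough to bound $\dim X$.

For $x\in\mc B$ define $f_x\in X^*$ by $ex\xi=f_x(\xi)e$. Corollary~\ref{c:sat}(2) gives
\[
\sup_{\|x\|\le1}|f_x(\xi)|\ge\kappa\|\xi\|\qquad(\xi\in X).
\]
Let $F\subseteq X$ have finite dimension $k\ge1$, and let $\xi_1,\dots,\xi_k$ be an Auerbach basis of $F$. By Hahn--Banach separation, the absolutely convex set $\{f_x|_F\colon\|x\|\le1\}$ contains the open ball of radius $\kappa$ in $F^*$. So there are $x_i\in\mc B$ with $\|x_i\|\le2/\kappa$ and $f_{x_i}(\xi_j)=\delta_{ij}$. The element $b=\sum_i\xi_ix_i$ acts as the identity on $F$, and $\|b\|\le2k/\kappa$.

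Put $l=\lfloor\log_2(2k/\kappa)\rfloor+1$. Applying Corollary~\ref{c:sat}(3) to $l$ successive remainders, we find a sum $b'$ of $lm$ terms $xey$ with $\|b-b'\|<1$. Then $b'$ is injective on $F$. Each term $xey$ acts on $X$ as an operator of rank at most one, so
\[
k\le m\big(1+\log_2(2k/\kappa)\big).
\]
This bounds $k$.
\end{proof}

\subsection{A halving lemma}
The next result plays the part of Glimm's lemma.

\begin{proposition}\label{p:halve}
Let $a\in\mc B$ be non-zero and not of rank one. Then $d^{\oplus2}\precsim a$ for some $d\ne0$.
\end{proposition}

\begin{proof}
We claim that there are $v,w\in\mc B$ with
\begin{equation}\label{e:zd}
va\ne0,\qquad aw\ne0,\qquad vaw=0.
\end{equation}
Suppose not, and let $x\in\mc B$ satisfy $r(xa)>0$. By Lemma~\ref{l:eigen}(1), $xay=\lambda y$ with $\lambda$ and $y$ non-zero, and so $ay\ne0$. For every $t\in\mc B$ we have $(tax-\lambda t)ay=0$. Our supposition forces $t(axa-\lambda a)=0$. As $\mc B$ is prime, we have shown that
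\begin{equation}\label{e:scalar}
r(xa)>0\quad\Longrightarrow\quad axa=\lambda a\ \text{ for some }\lambda\ne0.
\end{equation}
By Lemma~\ref{l:eigen}(2) there is therefore $x_0$ with $ax_0a=a$. The idempotent $e=x_0a$ satisfies $ae=a$. Now let $x\in\mc B$ be arbitrary. For small $\varepsilon>0$, the element $(x_0+\varepsilon ex)a=e+\varepsilon exa$ is invertible in $e\mc Be$, and so has positive spectral radius. By \eqref{e:scalar}, $a+\varepsilon axa\in\mathbb Ca$. Thus $a$ has rank one, and this contradiction proves the claim.

Take $v,w$ as in \eqref{e:zd}. Lemma~\ref{l:eigen}(2), applied to $va$, gives $x_1\in\mc Bv$ and $y\ne0$ with $x_1ay=y$. Choose $t$ with $taw\ne0$, and put $x_2=t-tax_1$. Then
\[
x_1ay=y,\qquad x_1aw=0,\qquad x_2ay=0,\qquad x_2aw=taw.
\]
By primeness there is $c$ with $d=yctaw\ne0$, and
\[
\begin{pmatrix}x_1\\ ycx_2\end{pmatrix}a\begin{pmatrix}d&w\end{pmatrix}=\begin{pmatrix}d&0\\0&d\end{pmatrix}.\qedhere
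\]
\end{proof}

Repeated halving gives many copies of smaller and smaller elements. Saturation lets us find a single element which lies below all of them.

\begin{proposition}\label{p:infinitesimal}
Suppose that $\mc B$ is infinite-dimensional, and let $a\ne0$. There is $z\ne0$ with $z^{\oplus m}\precsim a$ for every $m$. Consequently the set $\{xay\colon x,y\in\mc B\}$ contains a non-zero ideal, and so is dense.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:rankone}, no element has rank one. Put $a_0=a$. Given $a_k\ne0$, choose $x_k,y_k$ with $x_ka_ky_k=y_k\ne0$, and choose $d_k\ne0$ with $d_k^{\oplus2}\precsim a_k$. As $a_ky_k\ne0$, there is $c_k$ such that
\[
a_{k+1}=a_ky_kc_kd_k
\]
has norm one. By Lemma~\ref{l:rules} we have $a_{k+1}^{\oplus2}\precsim a_k$, and hence $a_k^{\oplus2^k}\precsim a$ for $k\ge1$.

We also have $a_kx_ka_{k+1}=a_{k+1}$. As $a_j\in a_{k+1}\mc B^\sharp$ for $j>k$, it follows that $a_kx_ka_j=a_j$ for all $j>k$. Corollary~\ref{c:sat}(1) gives $z$ of norm one with $z=a_kx_kz$ for every $k$. By Lemma~\ref{l:rules}(2), $z^{\oplus2^k}\precsim a$ for all $k\geqslant1$. By Lemma~\ref{l:rules}(3), each element of the ideal generated by $z$ has the form $xay$.
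\end{proof}

\subsection{Exact factorisation, and the dichotomy}
We now remove the approximation. The following lemma holds in any Banach algebra.

\begin{lemma}\label{l:exact}
Let $\mc A$ be a Banach algebra, let $L,M\ge1$, and let $z\in\mc A$ be non-zero. Suppose that:
\begin{enumerate}
\item[(a)] there are $s_1,s_2,t_1,t_2\in\mc A$ of norm at most $L$ with $t_izs_j=\delta_{ij}z$;
\item[(b)] for each $a$ of norm one, $z=xay$ for some $x,y$ of norm at most $M$;
\item[(c)] for each $b$ of norm one, $\|b-xzy\|\le(2L)^{-2}$ for some $x,y$ of norm at most $M$.
\end{enumerate}
Then $\mc A$ is $4L^2M^4$-purely infinite.
\end{lemma}

\begin{proof}
Let $\|b\|=1$. Applying (c) to successive remainders gives $b=\sum_{k\ge0}x_kzy_k$, where $x_k$ and $y_k$ have norm at most $M(2L)^{-k}$. By (a), $(t_2t_1^k)z(s_1^ls_2)=\delta_{kl}z$ for $k,l\ge0$. Hence
\[
b=\Big(\sum_{k\ge0}x_kt_2t_1^k\Big)\,z\,\Big(\sum_{l\ge0}s_1^ls_2y_l\Big).
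\]
Both series converge absolutely, to elements of norm at most $2LM$. Now substitute (b). Finally, $zs_1$ and $zs_2$ are linearly independent, so $\dim\mc A>1$.
\end{proof}

\begin{theorem}\label{t:main}
Let $(\mc A_n)$ be any sequence of Banach algebras, and let $\mc B=(\mc A_n)_{\mc U}$. The following are equivalent:
\begin{enumerate}
\item $\mc B$ is topologically simple and infinite-dimensional;
\item $\mc B$ is uniformly purely infinite;
\item $\mc B$ is simple and purely infinite;
\item there is $K$ such that $\mc A_n$ is $K$-purely infinite for almost all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
$((1)\Rightarrow(2))$: By Proposition~\ref{p:infinitesimal}, Corollary~\ref{c:sat}(4) applies. By Lemma~\ref{l:eigen}, fix $u,z\in\mc B$ with $uz=z\ne0$. We check the hypotheses of Lemma~\ref{l:exact}.

Given $a$ of norm one, there are $x,y$, bounded independently of $a$, with $\|u-xay\|\le1/2$. Then $g=1-u+xay$ is invertible in $\mc B^\sharp$, with $\|g^{-1}\|\le2$. As $gz=xayz$, we have $z=(g^{-1}x)a(yz)$, which gives (b). Propositions~\ref{p:rankone} and~\ref{p:halve} give $d\ne0$ with $d^{\oplus2}\precsim z$. By (b), $z$ factors through $d$, so Lemma~\ref{l:rules}(2) gives (a) for some $L$. After enlarging $M$, Corollary~\ref{c:sat}(4) gives (c).

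$((2)\Rightarrow(3))$: Clearly $\mc B$ is simple. It is not $M_k(\mathbb C)$ with $k\ge2$, as the identity matrix does not factor through a singular matrix. So $\mc B$ is infinite-dimensional, and Proposition~\ref{p:halve} applies to every non-zero element.

We construct a non-zero idempotent by adapting the scaling element argument of Blackadar and Cuntz \cite{bc}. Lemma~\ref{l:eigen}, applied to $\mc B$ and to its opposite algebra, gives $uy=y\ne0$ and $y'u'=y'\ne0$. We may assume that $y'y\ne0$. Indeed, if $y'y=0$, choose $c$ with $\|c\|<1$ and $y'cy\ne0$, and replace $y$ and $u$ by $(1+c)y$ and $(1+c)u(1+c)^{-1}$.

Halve $y'y$, and use (2) to factor $u+u'-uu'$ through the resulting element $d$. This gives $x,v_1,v_2\in\mc B$ with
\[
xy'yv_1=u+u'-uu',\qquad xy'yv_2=0,\qquad yv_2\ne0.
\]
In $\mc B^\sharp$, put $T=xy'+1-u$ and $S=yv_1+1-u'$. Then
\[
TS=xy'yv_1+(1-u)(1-u')=1,\qquad Tyv_2=0.
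\]
Hence $ST\ne1$, and $e=1-ST$ is a non-zero idempotent in $\mc B$.

Given $a\ne0$, write $e=bac$. Then $f=ceba$ is an idempotent in $\mc Ba$, and it is non-zero because $bafc=e$. By halving and (2), we have $f^{\oplus2}\precsim f$. So there are $s_j,t_i\in f\mc Bf$ with $t_is_j=\delta_{ij}f$. As $s_1t_1s_2=0\ne s_2$, the idempotent $f$ is infinite.

$((3)\Rightarrow(1))$: A finite-dimensional algebra has no infinite idempotent.

$((2)\Rightarrow(4))$: We have just found a non-zero idempotent $f$ and $s_j,t_i\in f\mc Bf$ with $t_is_j=\delta_{ij}f$. By the holomorphic functional calculus, $f$ is represented by a bounded sequence of idempotents $f_n$. Represent $s_j,t_i$ by elements $s_{j,n},t_{i,n}$ of $f_n\mc A_nf_n$. The distance from the matrix $(t_{i,n}s_{j,n})_{i,j}$ to the identity of $M_2(f_n\mc A_nf_n)$ tends to $0$ along $\mc U$. Multiplying the column $(t_{i,n})_i$ by the inverse of this matrix, we obtain condition (a) of Lemma~\ref{l:exact} for $z=f_n$ and almost all $n$, with a fixed $L$.

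By (2) there is $M$ with the following property. For each $\varepsilon>0$ and almost all $n$, every $a\in\mc A_n$ of norm one admits $x,y,x',y'$ of norm at most $M$ with
\[
\|f_n-xay\|<\varepsilon,\qquad\|a-x'f_ny'\|<\varepsilon.
\]
Indeed, a sequence of counterexamples would contradict the corresponding exact factorisations in $\mc B$. For small $\varepsilon$, the second inequality gives (c). The first shows that $f_nxayf_n$ has an inverse $h$ in $f_n\mc A_nf_n$ with $\|h\|\le\|f_n\|+1$. Then $f_n=(hx)a(yf_n)$, which gives (b) with a larger constant independent of $n$. Now Lemma~\ref{l:exact} gives (4).

$((4)\Rightarrow(2))$: Factorise coordinatewise, scaling so that $\|x_n\|=\|y_n\|$. Riesz's lemma shows that $\dim\mc B>1$.
\end{proof}

By Wedderburn's theorem, we obtain the dichotomy for ultrapowers.

\begin{corollary}\label{c:dich}
Let $\mc A$ be a Banach algebra. Then $(\mc A)_{\mc U}$ is topologically simple if and only if it is simple, if and only if $\mc A$ is a full matrix algebra or is uniformly purely infinite.
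\end{corollary}

The theorem also has a quantitative form in which no ultrafilter appears.

\begin{corollary}
For each $m$ there is $K$ with the following property. Let $\mc A\ne0$ be a Banach algebra such that, for all $a,b$ of norm one, there are $x_i,y_i\in\mc A$ of norm at most $m$ with $\|b-\sum_{i=1}^mx_iay_i\|\le1/2$. Then either $\mc A\cong M_k(\mathbb C)$ with $k\le K$, or $\mc A$ is $K$-purely infinite.
\end{corollary}

\begin{proof}
The hypothesis passes to ultraproducts, and by Riesz's lemma it implies topological simplicity. Suppose that $\mc A_n$ is a counterexample for $K=n$, for every $n$. Then $\dim\mc A_n>n^2$, so $(\mc A_n)_{\mc U}$ satisfies condition (1) of Theorem~\ref{t:main}. It does not satisfy (4), a contradiction.
\end{proof}

\section{Counting the closed ideals of an ultrapower}\label{s:count}

In this section $\mc A$ is an arbitrary Banach algebra, $\mc B=(\mc A)_{\mc U}$, and $\mathfrak c$ is the cardinality of the continuum. Our aim is the following structure theorem.

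\begin{theorem}\label{t:gap}
Suppose that $(\mc A)_{\mc U}$ has fewer than $\mathfrak c$ closed ideals. Then:
\begin{enumerate}
\item $\mc J\mapsto(\mc J)_{\mc U}$ is a bijection from the closed ideals of $\mc A$ onto those of $(\mc A)_{\mc U}$;
\item there are only finitely many such ideals;
\item there are closed ideals $0=\mc J_0\subset\dots\subset\mc J_l=\mc A$ such that each $\mc J_i/\mc J_{i-1}$ has zero product, is a full matrix algebra, or is uniformly purely infinite.
\end{enumerate}
\end{theorem}

For $a\in\mc B$, let $\langle a\rangle$ be the closed ideal of $\mc B$ generated by $a$. For $a\in\mc A$, let $\Sigma_k(a)$ be the set of sums $\sum_{i=1}^kx_iay_i$ with $x_i,y_i$ in the closed unit ball of $\mc A^\sharp$. Then, for $a=(a_n)$ and $b=(b_n)$ in $\mc B$,
\begin{equation}\label{e:dist}
\dist(b,\langle a\rangle)=\inf_k\lim_{n\to\mc U}\dist(b_n,\Sigma_k(a_n)).
\end{equation}
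The key step compares an element of $\mc B$ with its own coordinates.

\begin{lemma}\label{l:coord}
Suppose that $\mc B$ has fewer than $\mathfrak c$ closed ideals, and let $a=(a_n)\in\mc B$. Then
\[
\lim_{m\to\mc U}\dist(a,\langle a_m\rangle)=0\qquad\text{and}\qquad\lim_{m\to\mc U}\dist(a_m,\langle a\rangle)=0.
\]
\end{lemma}

\begin{proof}
Suppose that $\dist(a,\langle a_m\rangle)>\varepsilon>0$ for all $m$ in a set $N\in\mc U$. Fix $m\in N$ and $k\in\mathbb N$. By \eqref{e:dist}, $\dist(a_n,\Sigma_k(a_m))>\varepsilon$ for almost all $n$. We can therefore choose $b_j=a_{m_j}$ recursively, with $m_j\in N$, so that
\[
\dist(b_j,\Sigma_j(b_i))>\varepsilon\qquad(i<j).
\]
For real $t>0$, put $c_t=(b_{\lceil tn\rceil})_n\in\mc B$. If $s<t$, then \eqref{e:dist} gives $\dist(c_t,\langle c_s\rangle)\ge\varepsilon$. So the ideals $\langle c_t\rangle$ are pairwise distinct, a contradiction.

If the second limit is not zero, the same recursion gives $\dist(b_i,\Sigma_j(b_j))>\varepsilon$ for $i<j$. Then $\dist(c_s,\langle c_t\rangle)\ge\varepsilon$ for $s<t$, which is again a contradiction.
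\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
(1) The map is injective because $(\mc J)_{\mc U}\cap\mc A=\mc J$. Let $\mc I$ be a closed ideal of $\mc B$, and put $\mc J=\mc I\cap\mc A$. The first limit in Lemma~\ref{l:coord} shows that $(\mc J)_{\mc U}\subseteq\mc I$.

Let $f\in\mc A$ satisfy $\dist(f,\mc I)<\varepsilon$, and choose $b=(b_n)\in\mc I$ with $\|f-b\|<\varepsilon$. By the second limit, some $f'=b_m\in\mc A$ satisfies $\|f-f'\|<\varepsilon$ and $\dist(f',\mc I)<\varepsilon/2$. Iterating, and using the completeness of $\mc A$, we obtain
\[
\dist(f,\mc J)\le2\dist(f,\mc I)\qquad(f\in\mc A).
\]
For $a=(a_n)\in\mc I$, the second limit now gives $\lim_{\mc U}\dist(a_n,\mc J)=0$. Thus $\mc I=(\mc J)_{\mc U}$.

(2) Suppose that $(\mc J_k)$ is a strictly monotone sequence of closed ideals of $\mc A$. By Riesz's lemma, the ultraproducts $(\mc J_{\lceil tn\rceil})_{\mc U}$, for $t>0$, are distinct closed ideals of $\mc B$. This is impossible, so every chain of closed ideals of $\mc A$ is finite.

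Next we show that the sum of two closed ideals $\mc J,\mc J'$ is closed. Let $\mc H=\overline{\mc J+\mc J'}$. By (1), the closure of $(\mc J)_{\mc U}+(\mc J')_{\mc U}$ contains $(\mc H)_{\mc U}$. So there is $n$ such that each unit vector of $\mc H$ is within $1/2$ of some $x+x'$, where $x\in\mc J$ and $x'\in\mc J'$ have norm at most $n$. Otherwise, a sequence of counterexamples would define an element of $(\mc H)_{\mc U}$ outside that closure. Summing a geometric series gives $\mc H=\mc J+\mc J'$.

The closed ideals of $\mc A$ therefore form a modular lattice. If it is not distributive, there are three distinct closed ideals $\mc K_1,\mc K_2,\mc K_3$ with a common pairwise intersection $\mc K$ and a common pairwise sum. Then $\mc K_3/\mc K$ is the graph of a non-zero bimodule isomorphism $\theta\colon\mc K_1/\mc K\to\mc K_2/\mc K$, which is bounded by the closed graph theorem. The graphs of the maps $\lambda\theta$, for $\lambda\in\mathbb C$, give $\mathfrak c$ closed ideals. So the lattice is distributive, and a distributive lattice with a finite maximal chain is finite.

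(3) Let $(\mc J_i)$ be a maximal chain, and suppose that $\mc S=\mc J_i/\mc J_{i-1}$ has non-zero product. By (1),
\[
\mc P=(\mc S)_{\mc U}\cong(\mc J_i)_{\mc U}/(\mc J_{i-1})_{\mc U}
\]
is a minimal non-zero closed ideal of $\mc D=\mc B/(\mc J_{i-1})_{\mc U}$. Thus $\mc P^2$ is dense in $\mc P$, and so $\mc P^3\ne0$. By minimality, the closed ideal $\{x\in\mc P\colon\mc Px\mc P=0\}$ of $\mc D$ is zero. Hence, for non-zero $x\in\mc P$, the closed span of $\mc Px\mc P$ is a non-zero ideal of $\mc D$, and so equals $\mc P$. This shows that $\mc P$ is topologically simple, and Corollary~\ref{c:dich} applies to $\mc S$.
\end{proof}

\begin{corollary}\label{c:many}
Let $\mc A$ be a topologically simple Banach algebra which is neither a full matrix algebra nor uniformly purely infinite. Then $(\mc A)_{\mc U}$ has at least $\mathfrak c$ closed ideals.
\end{corollary}

\begin{remark}
The cardinal in Theorem~\ref{t:gap} cannot be increased. The algebra $\mathbb C^2$ with zero product is its own ultrapower, and it has exactly $\mathfrak c$ closed ideals.
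\end{remark}

\section{Ultrapowers of the simple quotient of $\mc B(L^p)$}\label{s:Lp}

Let $1\le p<\infty$ and $L^p=L^p[0,1]$. The set $\mc M_p=\mc M_{L^p}$ is the unique maximal ideal of $\mc B(L^p)$; see \cite{djs}. Put $\mc Q_p=\mc B(L^p)/\mc M_p$, with quotient map $\pi$. The identity of $\mc Q_p$ factors through each non-zero element, and $\mc Q_p\ne\mathbb C$ because $L^p\cong L^p\oplus L^p$. So $\mc Q_p$ is purely infinite. For $p=2$ it is the Calkin algebra, whose ultrapowers are purely infinite. We show that this is the only such case.

\begin{theorem}\label{t:Lp}
Let $1\le p<\infty$ and $p\ne2$. Then $\Cpi$ is unbounded on the unit sphere of $\mc Q_p$. Consequently $(\mc Q_p)_{\mc U}$ has at least $\mathfrak c$ closed ideals, and is neither simple nor purely infinite.
\end{theorem}

\subsection{Some background on operators on $L^p$}
A \emph{sign on} a measurable set $A$ is a real-valued function $r$ with $|r|=1_A$ and $\int r=0$. We use the following known result.

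\begin{theorem}[\cite{es,jmst}; see {\cite[Chapter~7]{pr}}]\label{t:narrow}
Let $1\le p<2$ and $S\in\mc M_p$. For each measurable $A\subseteq[0,1]$ and $\varepsilon>0$, there is a sign $r$ on $A$ with $\|Sr\|_p<\varepsilon$.
\end{theorem}

This is usually stated by saying that an operator which preserves no copy of $L^p$ is \emph{narrow}. These operators are exactly the members of $\mc M_p$, as every copy of $L^p$ in $L^p$ contains a complemented copy \cite{es,jmst}. The complex case follows from the real one. Indeed, $\mc M_p$ is closed under complex conjugation, so it contains the real and imaginary parts $S_1,S_2$ of $S$. The real theorem then applies to $(S_1,S_2)\colon L^p\to L^p\oplus L^p\cong L^p$.

\subsection{An operator built from independent variables}
Fix $1\le p<2$ and $N\ge2$, and let $q$ be the conjugate index of $p$. Put $X=L^p([0,1]^N)$ and $Y=\ell^p_N(L^p)$. Let $E_k\colon X\to L^p$ integrate out all variables except the $k$th, and define
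\[
T\colon X\to Y;\qquad Tf=(E_1f,\dots,E_Nf).
\]
Its adjoint is given by
\begin{equation}\label{e:adj}
T^*(h_1,\dots,h_N)(x)=h_1(x_1)+\dots+h_N(x_N).
\end{equation}
Both $X$ and $Y$ are isometric to $L^p$. We fix such isometries, and so regard operators between these spaces as members of $\mc B(L^p)$.

The norm of $\pi(T)$ detects sums of independent signs, whereas a factorisation of the identity can be tested on functions of small support. These are the two kinds of behaviour in Rosenthal's inequality \cite{ros}, although we do not need that inequality.

\begin{lemma}\label{l:norm}
We have $\|\pi(T)\|\ge N^{1/p-1/2}$.
\end{lemma}

\begin{proof}
Define $J_k\colon L^p\to X$ by $(J_kf)(x)=f(x_k)$. Let $S\colon X\to Y$ belong to $\mc M_p$, and let $\varepsilon>0$. As $SJ_k\in\mc M_p$, there are signs $r_k$ on $[0,1]$ with $\|SJ_kr_k\|<\varepsilon$. Put $f=\sum_kJ_kr_k$. Then $\|f\|_p\le\|f\|_2=N^{1/2}$, while $Tf=(r_1,\dots,r_N)$ has norm $N^{1/p}$. Hence $\|T-S\|\ge N^{-1/2}(N^{1/p}-N\varepsilon)$.
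\end{proof}

\begin{lemma}\label{l:cpi}
We have $\Cpi(\pi(T))\ge1$.
\end{lemma}

\begin{proof}
Let $V\colon L^p\to X$ and $U\colon Y\to L^p$ satisfy $UTV=I_{L^p}+S$, where $S\in\mc M_p$. We must show that $\|U\|\|V\|\ge1$.

\emph{Suppose first that $1<p<2$.} Take disjoint sets $A_n$ of positive measure. By Theorem~\ref{t:narrow} there are signs $r_n$ on $A_n$ such that $f_n=r_n/\|r_n\|_p$ satisfies $\|Sf_n\|\to0$. Put $g_n=r_n/\|r_n\|_q$. Then $\langle f_n,g_n\rangle=1$, and so
\begin{equation}\label{e:pair}
\langle Vf_n,T^*U^*g_n\rangle\to1.
\end{equation}
Write $U^*g_n=(h_{1,n},\dots,h_{N,n})$, so that $\sum_k\|h_{k,n}\|_q^q\le\|U\|^q$. The sequence $(g_n)$ is equivalent to the unit vector basis of $\ell^q$. As $q>2$, every operator $\ell^q\to L^2$ is compact, by Pitt's theorem. Hence $\|h_{k,n}\|_2\to0$ for each $k$.

Fix $\eta>0$. The measure of $D_{k,n}=\{|h_{k,n}|>\eta\}$ tends to $0$. Let $h'_{k,n}(x)$ equal $h_{k,n}(x_k)$ if $x_k\in D_{k,n}$ and $x_l\notin D_{l,n}$ for all $l\ne k$, and let it be $0$ otherwise. For fixed $n$, these $N$ functions have disjoint supports. By independence of the coordinates,
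\[
\|h_{k,n}(x_k)-h'_{k,n}(x)\|_{L^q([0,1]^N)}\le\eta+\|U\|\Big(\sum_{l\ne k}|D_{l,n}|\Big)^{1/q}.
\]
Thus \eqref{e:adj} gives $\limsup_n\|T^*U^*g_n\|\le\|U\|+N\eta$. As $\eta$ is arbitrary, \eqref{e:pair} gives $\|U\|\|V\|\ge1$.

\emph{Suppose now that $p=1$.} An operator $W$ between $L^1$-spaces has a linear modulus $|W|$; see \cite{ck}. This is a positive operator of the same norm with $|Wf|\le|W||f|$, and hence also $|W^*g|\le|W|^*|g|$. Write $U(f_1,\dots,f_N)=\sum_kU_kf_k$, so that $\|U_k\|\le\|U\|$.

Fix $n$, and let $I$ run over the dyadic intervals of length $2^{-n}$. Choose signs $r_I$ on $I$ with $\sum_I\|Sr_I\|_1<1/n$. Put $w=|V|1$ and $h_{k,I}=|U_k|^*1_I$. Then
\[
\sum_I|Vr_I|\le w,\qquad\int w\le\|V\|,\qquad|U_k^*r_I|\le h_{k,I},\qquad\sum_Ih_{k,I}\le\|U\|.
\]
As $\sum_I\langle r_I,r_I\rangle=1$, it follows that
\begin{equation}\label{e:L1}
1-\frac1n\le\sum_I|\langle Vr_I,T^*U^*r_I\rangle|\le\int w(x)\max_I\sum_{k=1}^Nh_{k,I}(x_k)\,dx.
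\end{equation}
Define
\[
m_n(x)=\sum_{k\ne l}\sum_Ih_{k,I}(x_k)h_{l,I}(x_l).
\]
For fixed $I$ and $x$, the largest of the numbers $h_{k,I}(x_k)$ is at most $\|U\|$, and each of the others is at most $m_n(x)^{1/2}$. So the right-hand side of \eqref{e:L1} is at most $\|U\|\|V\|+N\int w\,m_n^{1/2}$.

We have $0\le m_n\le N^2\|U\|^2$. By independence of the coordinates,
\[
\int m_n\le N^2\|U\|\max_{k,I}\int h_{k,I}=N^2\|U\|\max_{k,I}\int_I|U_k|1\longrightarrow0.
\]
Thus $m_n\to0$ boundedly in measure, and so $\int w\,m_n^{1/2}\to0$. Letting $n\to\infty$ in \eqref{e:L1} gives $\|U\|\|V\|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Lp}]
Let $p<2$. By Lemmas~\ref{l:norm} and~\ref{l:cpi}, the element $a=\pi(T)/\|\pi(T)\|$ satisfies
\[
\Cpi(a)=\|\pi(T)\|\,\Cpi(\pi(T))\ge N^{1/p-1/2},
\]
and $N$ is arbitrary. For $p>2$, taking adjoints gives an isometric anti-isomorphism from $\mc Q_p$ onto $\mc Q_q$, where $q<2$ is the conjugate index. Now apply Corollary~\ref{c:many}.
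\end{proof}

\begin{remark}
A Banach space has the \emph{uniform primary factorisation property} if, for every operator $R$, the identity factors through $R$ or through $I-R$, with a bound independent of $R$. The spaces $L^p$ are known to have this property. Indeed, by \cite{ls} there is $C$ such that, for every operator $R$ on real $L^p$ and every $\varepsilon>0$, there are operators $U,V$ and a scalar $\lambda$ with
\[
UV=I,\qquad\|U\|\|V\|\le C,\qquad\|URV-\lambda I\|<\varepsilon.
\]
Treating real and imaginary parts in turn gives the same for complex scalars, with $C^2$ in place of $C$. One of $|\lambda|$ and $|1-\lambda|$ is at least $1/2$, so a Neumann series gives the factorisation. Theorem~\ref{t:Lp} therefore answers both Question~6.3 and Question~6.4 of \cite{ahk} affirmatively.
\end{remark}

\section{The Cuntz-like algebra is not amenable}\label{s:amen}

We recall the algebra of \cite[Section~3]{dh}. Let $C_2$ be the unital algebra generated by $s_1,s_2,s_1^*,s_2^*$, subject to $s_i^*s_j=\delta_{ij}1$. It has a basis consisting of the elements $[\mathbf i,\mathbf j]=s_{\mathbf i}s_{\mathbf j}^*$, where $\mathbf i,\mathbf j$ are finite words in $\{1,2\}$. The elements
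\begin{equation}\label{e:rel}
[\mathbf i,\mathbf j]-[\mathbf i1,\mathbf j1]-[\mathbf i2,\mathbf j2]
\end{equation}
span an ideal $J_2$. Complete $C_2$ in the $\ell^1$-norm of this basis, and let $\mc L$ be the quotient by the closure of $J_2$. This is the algebra called $\mc A/\mc J$ in \cite{dh}. It is purely infinite, but not uniformly so. By Corollary~\ref{c:many}, its ultrapowers have at least $\mathfrak c$ closed ideals.

Let $\tau$ be the functional which is $1$ on each $[\mathbf i1,\mathbf i]$ and $0$ on all other basis elements. By \cite[Theorem~4.3]{dh}, it is a trace which vanishes on $J_2$. We use it to construct a derivation. For the semigroup algebra, before the quotient is taken, non-inner derivations into the dual were found by Gourdeau and White \cite{gw}.

\begin{theorem}
There is a bounded derivation $\mc L\to\mc L^*$ which is not inner. Thus $\mc L$ is not weakly amenable, and so not amenable.
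\end{theorem}

\begin{proof}
Write $|\mathbf i|$ for the length of a word. The formula $\partial[\mathbf i,\mathbf j]=(|\mathbf i|-|\mathbf j|)[\mathbf i,\mathbf j]$ defines a derivation of $C_2$ which preserves $J_2$. Define functionals on $C_2$ by
\[
\phi_0[\mathbf i1,\mathbf i]=|\mathbf i|,\qquad\phi_1[\mathbf i12\mathbf k,\mathbf i2\mathbf k]=-2^{-|\mathbf k|},
\]
each being zero on all other basis elements. In the second formula, $\mathbf i$ is the longest common initial segment of the two words, so $\phi_1$ is well defined.

The functional $\phi=\phi_0+\phi_1$ vanishes on each element \eqref{e:rel}. If the first term is $[\mathbf i1,\mathbf i]$, the value is $|\mathbf i|-(|\mathbf i|+1)+1=0$. If it is $[\mathbf i12\mathbf k,\mathbf i2\mathbf k]$, the value is $-2^{-|\mathbf k|}+2\cdot2^{-|\mathbf k|-1}=0$. In all other cases, none of the three terms has either form.

Now put
\[
\psi(u,v)=\tau(\partial(u)v)-\phi(uv-vu)\qquad(u,v\in C_2).
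\]
This vanishes if $u$ or $v$ lies in $J_2$. As $\tau$ is a trace,
\begin{equation}\label{e:cocycle}
\psi(uu',v)=\psi(u,u'v)+\psi(u',vu).
\end{equation}

We claim that $|\psi(u,v)|\le3$ for basis elements $u=[\mathbf i,\mathbf j]$ and $v=[\mathbf k,\mathbf l]$. The contribution of $\phi_1$ has modulus at most $2$. If $\tau(uv)=\tau(vu)=0$, there is no other contribution. Otherwise $uv=[\mathbf n1,\mathbf n]$ and $vu=[\mathbf m1,\mathbf m]$ for some words $\mathbf n,\mathbf m$. Put $t=|\mathbf i|-|\mathbf l|$ and $t_+=\max\{t,0\}$. Comparing degrees gives $|\mathbf j|-|\mathbf k|=t-1$, and the multiplication rule gives
\[
|\mathbf n|=|\mathbf l|+(t-1)_+,\qquad|\mathbf m|=|\mathbf j|+(-t)_+.
\]
The remaining contribution is therefore
\[
|\mathbf i|-|\mathbf j|-|\mathbf n|+|\mathbf m|=t_+-(t-1)_+\in\{0,1\},
\]
which proves the claim.

Thus $\psi$ induces a bounded bilinear form on $\mc L$. By \eqref{e:cocycle}, the formula $\langle v,Du\rangle=\psi(u,v)$ defines a bounded derivation $D\colon\mc L\to\mc L^*$. The values of an inner derivation vanish at $1$, whereas $\langle1,Ds_1\rangle=\tau(s_1)=1$.
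\end{proof}

We close with a question which our methods do not settle. Suppose that $\mc A$ is an infinite-dimensional unital Banach algebra and that, for each $a\ne0$, the equation $1=b_1ac_1+b_2ac_2$ has a solution. Must $\mc A$ be purely infinite? By Corollary~\ref{c:dich} the answer is yes if the solutions can be bounded uniformly for $\|a\|=1$.

\end{document}
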